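\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}

\DeclareMathOperator{\vol}{vol}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}

\begin{document}

\title[Brownian progressions via L\'evy's argument]{Arithmetic progressions in the Brownian trace via L\'evy's area argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Benjamini and Kozma that the longest arithmetic progression in the trace of Brownian motion in $\RR^3$ a.s.\ has five terms.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Benjamini and Kozma \cite{BK}: \emph{almost surely, the trace of Brownian motion in $\RR^3$ contains five-term arithmetic progressions but no six-term one.} Throughout, progressions have nonzero difference.

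The proof works in every dimension. It shows, for $k\ge3$, that the trace in $\RR^d$ a.s.\ contains $k$-term progressions if $d(k-2)<2k$, and a.s.\ contains none otherwise. So the longest progression has three terms when $d=4,5$ and two when $d\ge6$, while in the plane all finite lengths occur. The values for $d\ge 4$ were stated in \cite{BK} and proved by Kosenko, Medina and Yavicoli \cite{KMY}, as part of a criterion for much more general patterns. Both papers also have finer planar results, which are not treated here.

Six terms in $\RR^3$ is a critical case, where a first moment bound just fails. It is settled in \cite{BK} by a conditional decorrelation estimate between scales, and in \cite{KMY} by a product capacity for independent paths, followed by a transfer to one path through Brownian bridges. For existence, both apply the second moment method to approximate progressions and pass to a limit.

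The proof below needs no hitting estimates, capacities or approximate progressions. We show that $k$-term progressions exist exactly when a certain projection of a product of $k$ Brownian traces has positive expected volume. For six terms in $\RR^3$ this projection lies in $\RR^{12}$. Doubling the running time multiplies its expected volume by $(\sqrt2)^{12}=64$, and also turns it into a union of $2^6=64$ copies of the original. The copies therefore overlap in zero volume, and independence then forces each to have zero volume.

This last argument is L\'evy's proof that the planar Brownian curve has no area, see \cite{L} and \cite[Theorem 2.24]{MP}. Khoshnevisan \cite{Kh} used L\'evy's idea to reprove the Dvoretzky--Erd\H{o}s--Kakutani theorem on intersections of Brownian paths, and his is the closest work in method. Relating hitting to positive volume, and proving positive volume by a Fourier transform, are techniques familiar from the work of Kahane, see e.g.\ \cite{Ka}. Our two volume statements could also be deduced from the theorem of Khoshnevisan, Xiao and Zhong \cite{KXZ} on additive L\'evy processes, which we do not use. The contribution of this note is to bring progressions within reach of these classical arguments.

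\section{Proofs}

Fix $d\ge1$ and $k\ge3$, and let $W$ be a Brownian motion in $\RR^d$ started at $0$. Consider the linear space
\[
A=\{(a+b,a+2b,\dotsc,a+kb):a,b\in\RR^d\}\subset(\RR^d)^k .
\]
The $k$-term progressions form the subset $A^*$ where $b\neq0$, which has full measure in $A$. Let $\pi$ be the orthogonal projection onto
\begin{equation}\label{eq:V}
V=A^\perp=\Big\{\xi\in(\RR^d)^k:\ \sum_j\xi_j=0,\ \sum_j j\xi_j=0\Big\}.
\end{equation}
Write $n=d(k-2)$ for the dimension of $V$, and $\vol$ for its Lebesgue measure. When $d=3$, the cases of interest are $k=5$, $n=9$ and $k=6$, $n=12$.

Let $B_1,\dotsc,B_k$ be independent Brownian motions in $\RR^d$ started at $0$, and put
\[
X(t_1,\dotsc,t_k)=\pi\big(B_1(t_1),\dotsc,B_k(t_k)\big),
\qquad m=\EE\vol X([0,1]^k).
\]
Then $m<\infty$, because $X([0,1]^k)$ lies in a ball of radius $\sum_j\max_{[0,1]}|B_j|$, and this radius has moments of all orders. By stationarity of increments and Brownian scaling, every cube $Q=\prod_j[s_j,s_j+h]\subset[0,\infty)^k$ satisfies
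\begin{equation}\label{eq:scaling}
\EE\vol X(Q)=h^{n/2}m .
\end{equation}

\begin{prop}\label{prop:volume}
The probability that the trace of $W$ contains a $k$-term progression is $0$ if $m=0$, and is $1$ if $m>0$.
\end{prop}

\begin{proof}
Take $h>0$ and $k$ disjoint intervals $I_j=[s_j,s_j+h]\subset[0,\infty)$, in any order. Let $H$ be the event that $W(I_1)\times\dotsb\times W(I_k)$ meets $A^*$. We claim that
\begin{equation}\label{eq:claim}
\PP(H)>0\iff m>0 .
\end{equation}

Since the intervals are disjoint, we may take $B_j(t)=W(s_j+t)-W(s_j)$ for $0\le t\le h$. Let $G$ be a standard Gaussian vector in $\RR^d$ independent of $W$, and put
\[
K=B_1[0,h]\times\dotsb\times B_k[0,h],\qquad
Z=\big(G+W(s_1),\dotsc,G+W(s_k)\big).
\]
Translating the path by $G$ does not affect $H$, so $H=\{Z\in A^*-K\}$.

The coordinate of $Z$ belonging to the earliest interval is a nondegenerate Gaussian vector (thanks to $G$, even if that interval starts at time $0$). If $I_j$ is the next interval after $I_l$, then
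\[
Z_j=Z_l+B_l(h)+\big(W(s_j)-W(s_l+h)\big),
\]
and the last term, the increment across the gap, is also a nondegenerate Gaussian vector. These $k$ Gaussian vectors are independent of each other and of the paths $B_j|_{[0,h]}$. Given these paths, $Z$ therefore has an everywhere positive density on $(\RR^d)^k$. So the conditional probability of $H$ is positive exactly when the $\sigma$-compact set $A^*-K$ has positive Lebesgue measure.

Now slice $(\RR^d)^k$ into the cosets $A-v$, $v\in V$. If $v\notin\pi K$, then $A^*-K$ misses $A-v$. If $v=\pi x$ with $x\in K$, then it contains $A^*-x$, which is almost all of $A-v$. By Fubini's theorem, $A^*-K$ has positive measure exactly when $\vol(\pi K)>0$. Since $\EE\vol(\pi K)=h^{n/2}m$ by \eqref{eq:scaling}, this proves \eqref{eq:claim}.

Suppose $m=0$. The terms of a progression are visited at distinct times, so any progression in the trace makes $H$ occur for some rational $s_1,\dotsc,s_k,h$. By \eqref{eq:claim}, these countably many events are all null.

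Suppose $m>0$, and let $E_T$ be the event that $W[0,T]$ contains a $k$-term progression. Its probability does not depend on $T>0$, by scaling, and is positive, by \eqref{eq:claim}. As $T\downarrow0$ the events $E_T$ decrease to an event of the same probability, which belongs to $\bigcap_{T>0}\sigma(W(t):t\le T)$. By Blumenthal's zero-one law, that probability is $1$.
\end{proof}

\begin{lem}\label{lem:none}
If $n\ge2k$ then $m=0$. In particular, the Brownian trace in $\RR^3$ a.s.\ has no six-term progression.
\end{lem}

\begin{proof}
Cut $[0,2]^k$ into $2^k$ unit cubes, among them $Q=[0,1]^k$ and $Q'=[1,2]^k$. Adding up the volumes of their images counts $X(Q)\cap X(Q')$ at least twice, so \eqref{eq:scaling} gives
\[
2^{n/2}m=\EE\vol X([0,2]^k)\le 2^km-\EE\vol\big(X(Q)\cap X(Q')\big).
\]
Since $n/2\ge k$ and $m<\infty$, the last expectation is zero.

Translate both images by the value of $X$ at the common corner:
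\[
R=X(Q)-X(1,\dotsc,1),\qquad R'=X(Q')-X(1,\dotsc,1).
\]
The $2k$ processes $B_j(1\pm t)-B_j(1)$, $0\le t\le1$, are independent Brownian motions, so $R$ and $R'$ are independent copies of $X([0,1]^k)$. By Fubini's theorem,
\[
0=\EE\vol(R\cap R')=\int_V\PP(v\in R)^2\,dv .
\]
Thus $\PP(v\in R)=0$ for almost every $v$, and $m=\int_V\PP(v\in R)\,dv=0$. The second assertion follows from Proposition~\ref{prop:volume} with $k=6$, $n=12$.
\end{proof}

\begin{lem}\label{lem:some}
If $n<2k$ then $m>0$. In particular, the Brownian trace in $\RR^3$ a.s.\ has five-term progressions.
\end{lem}

\begin{proof}
Let $\mu$ be the image under $X$ of Lebesgue measure on $[0,1]^k$. It is a probability measure on $V$ carried by $X([0,1]^k)$. By Plancherel's theorem, a finite measure whose Fourier transform is square integrable has a density. So $m>0$ will follow once we show that $\int_V\EE|\widehat\mu(\xi)|^2\,d\xi<\infty$.

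For $\xi\in V$ we have $\langle\xi,X(t)\rangle=\sum_j\langle\xi_j,B_j(t_j)\rangle$. By independence,
\[
\EE|\widehat\mu(\xi)|^2
=\int_{[0,1]^k}\int_{[0,1]^k}\EE\, e^{i\langle\xi,X(t)-X(s)\rangle}\,ds\,dt
=\prod_{j=1}^kf(\xi_j),
\]
where
\[
f(\eta)=\int_0^1\!\!\int_0^1e^{-|t-s||\eta|^2/2}\,ds\,dt\le\min\big(1,4|\eta|^{-2}\big).
\]
Put $q=k/(k-2)$. The hypothesis $n<2k$ says that $2q>d$, so $f^q$ is integrable on $\RR^d$. With indices taken modulo $k$, the inequality of arithmetic and geometric means gives
\[
\prod_{j=1}^kf(\xi_j)\le\frac1k\sum_{l=1}^k\ \prod_{j\ne l,\,l+1}f(\xi_j)^q ,
\]
since each $j$ appears in $k-2$ of the $k$ products on the right. The equations in \eqref{eq:V} can be solved uniquely for any two of the $\xi_j$, so the other $k-2$ are linear coordinates on $V$. Hence the integral over $V$ of each product on the right is a constant multiple of $(\int_{\RR^d}f^q)^{k-2}$, which is finite. Thus $m>0$. The second assertion follows from Proposition~\ref{prop:volume} with $k=5$, $n=9$.
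\end{proof}

\end{document}
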